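\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}

\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\bz}{\mathbb Z}
\newcommand{\bn}{\mathbb N}
\newcommand{\bc}{\mathbb C}
\newcommand{\D}{\mathbf D}
\newcommand{\U}{\mathbf U}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}

\begin{document}

\title{Alcoves and level one embeddings of Demazure modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every untwisted affine Lie algebra we embed each Demazure module of level $k$ and extremal weight $\mu$ into a tensor product of $k$ Demazure modules of level one. The extremal weights of the factors have distance at most $2-2/k$ from $\mu/k$, and this bound is attained in type $E_8$ for every $k$. A similar result holds for any prescribed levels of the factors. We also decide exactly when the generator can be sent to the tensor product of the generators. This corrects an embedding theorem of Kus and Venkatesh, extends it to unequal levels, and shows that their conjecture on $1$-admissible tuples holds precisely in types $A$ and $C$.
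\end{abstract}

\maketitle

\section{Introduction}
Let $\lie g$ be a complex simple Lie algebra and $\widehat{\lie g}$ its untwisted affinization. To an integral weight $\mu$ and a level $k\geq 1$ one attaches a Demazure module $\D^k_\mu$, which is a graded cyclic module for the Iwahori subalgebra of $\widehat{\lie g}$. Level one is by far the best understood case. In simply-laced types the characters are then specialized Macdonald polynomials \cite{I03,San00}, and the $\lie g$-stable modules are the local Weyl modules \cite{FoL07}. It is therefore useful to realize modules of higher level inside tensor products of modules of level one.

Brito, Chari and Moura \cite[Theorem 4]{BCMo} did this for the $\lie g$-stable modules of level two in type $A$. The closest work to ours is that of Kus and Venkatesh \cite{KV}. They call certain tuples $(\mu_1,\dots,\mu_k)$ with sum $\mu$ \emph{$r$-admissible}, and their Theorem 3 states that each such tuple gives an embedding
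\begin{equation}\label{intro}
\D^{rk}_\mu\hookrightarrow \D^r_{\mu_1}\otimes\cdots\otimes\D^r_{\mu_k},\qquad v_\mu\mapsto v_{\mu_1}\otimes\cdots\otimes v_{\mu_k}.
\end{equation}
They obtain $r=1$ in type $A$ and conjecture that a $1$-admissible tuple exists in every type. (All references to \cite{KV} are to the arXiv version.)

We first determine the exact range of \eqref{intro}, for factors of arbitrary levels $k_i$. The map exists if and only if the points $\mu_i/k_i$ lie in one closed alcove (Theorem~\ref{crit}). Sufficiency is the familiar Cartan component argument, which is also behind \cite{BCMo} and is used for instance in \cite[Section 7]{Fe}. Necessity shows that the hypothesis in \cite{KV} has to be strengthened: their theorem fails as stated, already for $\lie{sl}_2$. For $k\geq2$, a map \eqref{intro} exists for every $\mu$ if and only if $r$ is divisible by all comarks (Theorem~\ref{lcm}), so that type $E_8$ requires $r\geq 60$. The conjecture turns out to be true in types $A$ and $C$ and false in all other types.

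Level one is thus out of reach for maps of the form \eqref{intro}. Our main result, Theorem~\ref{main}, reaches it by other maps. In every type and for all $\mu$ and $k$ there is an embedding
$$\D^k_\mu\hookrightarrow \D^1_{\nu_1}\otimes\cdots\otimes\D^1_{\nu_k}\qquad\text{with}\qquad |(\nu_i-\mu/k,\alpha)|\leq 2-\frac2k\ \text{ for all roots }\alpha ,$$
where long roots have square length $2$. The bound does not depend on $\mu$ or $\lie g$, and no smaller bound with this property exists, for any $k$. There is also a version for any prescribed levels $k_1+\dots+k_m=k$. In it all factors come from a single alcove, and we determine the types in which this alcove can be taken to equal, or to touch, the alcove of $\mu/k$.

The content of Theorem~\ref{main} lies in the control over the factors. Without it, an embedding into sufficiently large level one Demazure modules follows from the PRV theorem of Kumar and Mathieu \cite{Ku88,M89}. We do not use that theorem. Instead we build singular vectors from invariants of maximal Levi subalgebras of $\widehat{\lie g}$ and move them by the Demazure product. The construction carries over to crystals, which was one of the motivations in \cite{KV}. We do not determine the best constant separately for each type other than $E_8$. Nor do we describe the submodule generated by $v_{\mu_1}\otimes\cdots\otimes v_{\mu_k}$ when \eqref{intro} fails; see \cite{KM,Na} for families of such generalized Demazure modules.

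\medskip
\textit{Organization of the paper:} Section~\ref{section2} fixes notation and recalls facts about alcoves and the Demazure product. Section~\ref{section3} treats the maps \eqref{intro} and the conjecture. In Section~\ref{section4} we prove the main theorem, its optimality and its crystal version.

\section{Preliminaries}\label{section2}

\subsection{} We work over $\bc$ and write $\U(\lie a)$ for the enveloping algebra of a Lie algebra $\lie a$. Let $\lie h\subseteq\lie b\subseteq \lie g$ be a Cartan and a Borel subalgebra, $R\supseteq R^+$ the roots and positive roots, $\theta$ the highest root, $W$ the Weyl group and $P$ the weight lattice. Simple roots $\alpha_i$ and fundamental weights $\varpi_i$ are indexed by $I=\{1,\dots,n\}$ as in Bourbaki. We regard $B_2$ as $C_2$ and $D_3$ as $A_3$. The invariant form is normalized by $(\theta,\theta)=2$. With $d_\alpha=2/(\alpha,\alpha)$, the coroot $h_\alpha$ satisfies $\mu(h_\alpha)=d_\alpha(\mu,\alpha)$.

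For $\widehat{\lie g}$ we write $\widehat I=I\cup\{0\}$, $\widehat{\lie h}\subseteq\widehat{\lie b}$, $\widehat W$, $c$ and $\delta$ for the set of nodes, the Cartan and Borel subalgebras, the Weyl group, the central element and the null root. The Chevalley generators are $e_i,f_i,h_i$ and the simple reflections are $s_i$. The Iwahori subalgebra is $\lie I[t]=\lie b\oplus(\lie g\otimes t\bc[t])$. The fundamental weights are $\Lambda_j=\varpi_j+a_j\Lambda_0$, where $\varpi_0=0$, $a_0=1$ and $a_j=\varpi_j(h_\theta)$ for $j\in I$. The \emph{comarks} $a_j$ take exactly the values $1,\dots,a_{\max}$, and we let $L$ be their least common multiple:
$$\begin{array}{c|ccccc}
 & A_n,\ C_n & B_n,\ D_n,\ G_2 & F_4,\ E_6 & E_7 & E_8\\ \hline
a_{\max} & 1&2&3&4&6\\
L&1&2&6&12&60
\end{array}$$
The symbol $\equiv$ between affine weights means equality modulo $\bz\delta$.

\subsection{}\label{alc} On $P_{\mathbb R}=\mathbb R\otimes P$ we use the norm
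$$\|x\|=\max_{\alpha\in R}|(x,\alpha)|.$$
The \emph{walls} are the hyperplanes $(x,\alpha)=s$ with $\alpha\in R$, $s\in\bz$. An \emph{alcove} is the closure of a connected component of their complement. The group $\widehat W$ acts on $P_{\mathbb R}$ as the group generated by the reflections in the walls. It preserves $P$ and the distance $\|x-y\|$, and it is transitive on alcoves. For $\xi\equiv\mu+k\Lambda_0$ with $k>0$ put $p(\xi)=\mu/k$. Then $p(w\xi)=wp(\xi)$, and $\xi$ is dominant if and only if $p(\xi)$ lies in the fundamental alcove $\A$, the simplex with vertices $q_j=p(\Lambda_j)$. For a real root $\beta=\alpha+s\delta$ with coroot $\beta^\vee$ we have
\begin{equation}\label{pair}
\xi(\beta^\vee)=d_\alpha k\big((p(\xi),\alpha)+s\big).
\end{equation}

We call two alcoves \emph{close} if they are separated by at most one wall from each family of parallel walls. A root maps an alcove into an interval $[s,s+1]$ with $s\in\bz$. This has the following consequences.
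\begin{lem}
Two points of one alcove have distance at most $1$, and points of close alcoves have distance at most $2$. Two alcoves are close if they contain points $x$ and $y$, respectively, with $\|x-y\|<1$.\qed
\end{lem}

\subsection{} For a dominant integral $\Lambda$ let $V(\Lambda)$ be the irreducible $\widehat{\lie g}$-module of highest weight $\Lambda$. Tensor products of such modules are completely reducible \cite[Theorem 10.7]{K90}. For $w\in\widehat W$ let $v_{w\Lambda}$ span $V(\Lambda)_{w\Lambda}$ and put $V_w(\Lambda)=\U(\widehat{\lie b})v_{w\Lambda}$. If $w\Lambda\equiv\mu+k\Lambda_0$, we denote this graded $\lie I[t]$-module by $\D^k_\mu$ and its generator by $v_\mu$. Every pair $(\mu,k)\in P\times\bn$ arises in this way. If $\mu$ is anti-dominant, then $\D^k_\mu$ is a $\lie g[t]$-module.

Let $\xi=w\Lambda$ and let $e_\beta$ be a root vector for a positive real root $\beta$. One of $e_{\pm\beta}$ kills $v_\xi$, so $\lie{sl}_2$-theory gives, for $N\geq0$,
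\begin{equation}\label{nil}
e_\beta^Nv_\xi\neq0\iff N\leq\max\{0,-\xi(\beta^\vee)\}.
\end{equation}
Moreover $\lie h\otimes t\bc[t]$ kills $v_\xi$, since $\xi+s\delta$ is not a weight for $s>0$.

On integrable modules put $\dot s_i=\exp(f_i)\exp(-e_i)\exp(f_i)$, and let $\dot w$ be the product of these operators along a fixed reduced word for $w$. Then $\dot w$ maps the $\xi$-weight space onto the $w\xi$-weight space and acts diagonally on tensor products \cite[Lemma 3.8]{K90}.

\subsection{}\label{dem} The \emph{Demazure product} is the associative product $*$ on $\widehat W$ with $s_i*u=\max\{u,s_iu\}$ and $u*s_i=\max\{u,us_i\}$ in the Bruhat order; see \cite{He}. Multiplying $w$ successively by the letters of a reduced word for $u$, we see that
\begin{equation}\label{star}
w*u=wu'\quad\text{for some }u'\leq u.
\end{equation}
The next lemma is standard.
\begin{lem}
The module $V_{s_i*u}(\Lambda)$ is stable under $f_i$ and contains $V_u(\Lambda)$. Consequently $\dot wV_u(\Lambda)\subseteq V_{w*u}(\Lambda)$ for all $w,u\in\widehat W$.
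\end{lem}
\begin{proof}
Put $\xi=(s_i*u)\Lambda$. Then $\xi(h_i)\leq0$, so $f_iv_\xi=0$, and $\U(\widehat{\lie b})v_\xi$ is stable under $f_i$ by the PBW theorem. It is therefore stable under $\dot s_i$ and contains $v_{u\Lambda}$. The last assertion follows by induction on the length of $w$.
\end{proof}

\section{The canonical map and its existence}\label{section3}

\subsection{} We begin with the exact form of the embedding theorem of \cite{KV}.
\begin{thm}\label{crit}
Let $\mu_1,\dots,\mu_m\in P$ and $k_1,\dots,k_m\in\bn$, with sums $\mu$ and $k$. The following are equivalent.
\begin{enumerate}
\item There is a map of $\lie I[t]$-modules $\D^k_\mu\to\D^{k_1}_{\mu_1}\otimes\cdots\otimes\D^{k_m}_{\mu_m}$ with $v_\mu\mapsto v_{\mu_1}\otimes\cdots\otimes v_{\mu_m}$.
\item There is an injective map as in \textup{(1)}.
\item For each $\alpha\in R^+$ there is $s\in\bz$ with $sd_\alpha k_i\leq\mu_i(h_\alpha)\leq(s+1)d_\alpha k_i$ for all $i$.
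\item The points $\mu_1/k_1,\dots,\mu_m/k_m$ lie in one alcove.
\end{enumerate}
In this case every alcove containing $\mu/k$ contains all $\mu_i/k_i$. If the $\mu_i$ lie in one closed Weyl chamber, then \textup{(1)--(4)} are also equivalent to the existence of any non-zero $\lie I[t]$-map between the two modules.
\end{thm}
We call the map in (1) \emph{canonical}.

\begin{proof}
Put $\xi_i=\mu_i+k_i\Lambda_0$ and $v=v_{\mu_1}\otimes\cdots\otimes v_{\mu_m}$. Clearly (2) implies (1).

Assume (1), and let $\beta$ be a positive real root. Put $N_i=\max\{0,-\xi_i(\beta^\vee)\}$ and $N=\sum_i N_i$. By \eqref{nil}, $e_\beta^Nv$ is a positive multiple of $\bigotimes_i e_\beta^{N_i}v_{\mu_i}\neq0$. Hence $e_\beta^Nv_\mu\neq0$, that is,
$$\sum_i\max\{0,-\xi_i(\beta^\vee)\}\leq\max\Big\{0,-\sum_i\xi_i(\beta^\vee)\Big\}.$$
So the numbers $\xi_i(\beta^\vee)$ cannot include both a positive and a negative one. By \eqref{pair}, no wall strictly separates two of the points $\mu_i/k_i$, which is (3).

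Assume (3), and let $\C$ be an alcove containing $\mu/k$. Suppose that some $\mu_i/k_i$ lies strictly outside one of the walls bounding $\C$. As $\mu/k$ is a convex combination of the points with positive coefficients, another point lies strictly on the inner side of that wall. This contradicts (3). Thus $\C$ contains all the points, and (4) holds.

Assume (4), say with the alcove $w\A$. The weights $\Lambda^i=w^{-1}\xi_i$ are dominant, and $\bigotimes_i v_{\Lambda^i}$ generates a copy of $V(\sum_i\Lambda^i)$ in $\bigotimes_i V(\Lambda^i)$. Applying $\dot w$, we see that $v$ is its extremal vector of weight $\mu+k\Lambda_0$. This gives (2).

Finally, suppose that all $\mu_i$ are dominant for a positive system $R'$. By \eqref{pair} and \eqref{nil}, each $v_{\mu_i}$ is killed by the root vectors of $\lie I[t]$ whose $\lie h$-weight lies in $R'$. By the PBW theorem, $\D^{k_i}_{\mu_i}$ is then generated from $v_{\mu_i}$ by root vectors with $\lie h$-weight in $-R'$. Hence the $\mu$-weight space of the tensor product is $\bc v$, and a non-zero map is a multiple of the canonical one.
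\end{proof}

\subsection{}\label{adm} We compare this with the definitions in \cite[Section 4.2]{KV}, where there are $k$ factors of the same level $r$. A tuple $(\mu_1,\dots,\mu_k)$ with sum $\mu$ is \emph{pre-admissible} if, for $\alpha\in R^+$ and $\varepsilon=\pm1$, the inequality $\varepsilon\mu(h_\alpha)\geq0$ implies that all $x_i=\varepsilon\mu_i(h_\alpha)$ are non-negative. Let then $x=\max_i x_i$, and let $\bar x\in\{1,\dots,d_\alpha r\}$ be congruent to $x$ modulo $d_\alpha r$. A pre-admissible tuple is \emph{$r$-admissible} if for all such $\alpha$ and $\varepsilon$
\begin{equation}\label{kv}
k\bar x>\sum_i(x-x_i),\qquad\text{and}\qquad \mu(h_\alpha)>kd_\alpha r\ \Rightarrow\ \min_i x_i\geq d_\alpha r.
\end{equation}

Condition (3) of Theorem~\ref{crit} implies pre-admissibility. For a pre-admissible tuple it says that $x-x_i\leq\bar x$ for each $i$. This gives $\sum_i(x-x_i)\leq(k-1)\bar x$, and it gives $\min_i x_i\geq d_\alpha r$ when $x>d_\alpha r$. So (3) implies $r$-admissibility. The converse is false, because \eqref{kv} only bounds the average of the numbers $x-x_i$.

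\begin{example}
Let $\lie g=\lie{sl}_2$, $r=1$, $k=3$, and consider $(-2\varpi_1,-2\varpi_1,0)$. Here $\bar x=1$ and $\sum_i(x-x_i)=2<3$, so the tuple is $1$-admissible. Put $y=e_1\otimes t$. By \eqref{nil} we have $y^2v_{-4\varpi_1}=0$ in $\D^3_{-4\varpi_1}$. For the generator $v$ of $\D^1_{-2\varpi_1}$ we have $yv\neq0$ and $y^2v=0$, so
$$y^2(v\otimes v\otimes v_0)=2\,yv\otimes yv\otimes v_0\neq0 .$$
The map asserted in \cite[Theorem 3]{KV} therefore does not exist for this tuple.
\end{example}

\subsection{}\label{sums} The next lemma is an elementary case of the integer decomposition problem for weighted projective simplices (see \cite{ABL}), and we make no claim of novelty for it.
\begin{lem}
A finite multiset with entries in $\{1,\dots,a_{\max}\}$ and sum at least $2L$ has a submultiset with sum $L$.
\end{lem}
\begin{proof}
Suppose that the entries of a multiset with sum $S$ form a chain under divisibility and all divide $b$. If we add them in decreasing order, the partial sums skip no multiple of $b$. So there are $\lfloor S/b\rfloor$ disjoint submultisets with sum $b$.

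For $a_{\max}\leq4$, split the entries into the powers of $2$ and the threes. One of the two chains has sum at least $L$, and we are done. For $a_{\max}=6$, let $X,Y,Z$ be the sums of the entries in $\{1,2,4\}$, $\{3,6\}$, $\{5\}$. If no submultiset has sum $60$, then
$$\lfloor X/12\rfloor+\lfloor Y/12\rfloor\leq4,\qquad \lfloor X/20\rfloor+\lfloor Z/20\rfloor\leq2,\qquad \lfloor Y/30\rfloor+\lfloor Z/30\rfloor\leq1.$$
Hence $X+Y\leq70$, $X+Z\leq78$ and $Y+Z\leq88$, so $X+Y+Z\leq118<120$.
\end{proof}

\begin{thm}\label{lcm}
Fix $k\geq2$ and $r\geq1$. Then $L$ divides $r$ if and only if for every $\mu\in P$ there is a canonical embedding $\D^{rk}_\mu\hookrightarrow\D^r_{\mu_1}\otimes\cdots\otimes\D^r_{\mu_k}$ for some $\mu_1+\dots+\mu_k=\mu$.
\end{thm}
\begin{proof}
Write $\mu+rk\Lambda_0=w\Lambda$ with $\Lambda$ dominant. By Theorem~\ref{crit}, a suitable tuple exists if and only if $\Lambda$ is a sum of $k$ dominant integral weights of level $r$. Write $\Lambda$ modulo $\delta$ as a sum of fundamental weights. If $L$ divides $r$, repeated use of the lemma splits the summands into groups of level $L$, and we combine these groups $r/L$ at a time.

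Conversely, fix $j$ and write $rk=Na_j+b$ with $0\leq b<a_j$. Take $\Lambda=N\Lambda_j+\Lambda_{j'}$ with $a_{j'}=b$, omitting the last term if $b=0$. Since $k\geq2$, one summand in any decomposition of $\Lambda$ is a multiple of $\Lambda_j$ modulo $\delta$. Thus $a_j$ divides $r$.
\end{proof}

\subsection{} We can now settle the conjecture of \cite[Sections 4.2 and 4.5]{KV}, with the definitions given there.
\begin{cor}
Let $k\geq2$. Every $\mu\in P$ is the sum of a $1$-admissible $k$-tuple if and only if $\lie g$ is of type $A$ or $C$.
\end{cor}
\begin{proof}
If $L=1$, apply Theorems~\ref{lcm} and~\ref{crit} and Section~\ref{adm}. Otherwise choose $j$ with $a_j\geq2$ and put $\mu=-\varpi_j$. A pre-admissible tuple consists of anti-dominant weights, so it is a permutation of $(-\varpi_j,0,\dots,0)$. For $\alpha=\theta$ the first condition in \eqref{kv} reads $k>(k-1)a_j$, which is false.
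\end{proof}

\section{Embeddings in all types and applications}\label{section4}

\subsection{} From now on an \emph{embedding} is an injective map of $\lie I[t]$-modules which is graded up to a shift. The main result of the paper is the following.
\begin{thm}\label{main}
Let $\lie g$ be of any type, $\mu\in P$ and $k\in\bn$.
\begin{enumerate}
\item There are $\nu_1,\dots,\nu_k\in P$ and an embedding
$$\D^k_\mu\hookrightarrow\D^1_{\nu_1}\otimes\cdots\otimes\D^1_{\nu_k}\qquad\text{with}\qquad\Big\|\nu_i-\frac\mu k\Big\|\leq2-\frac2k\ \text{ for all }i.$$
\item Let $k=k_1+\dots+k_m$ with $k_i\in\bn$. There are $\nu_1,\dots,\nu_m\in P$, close alcoves $\C,\C'$ with $\mu/k\in\C$ and all $\nu_i/k_i\in\C'$, and an embedding
$$\D^k_\mu\hookrightarrow\D^{k_1}_{\nu_1}\otimes\cdots\otimes\D^{k_m}_{\nu_m}.$$
In particular $\|\nu_i/k_i-\mu/k\|\leq2$. One can achieve $\C'=\C$ in types $A$ and $C$, and $\C'\cap\C\neq\emptyset$ in all types except $E_8$.
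\item These statements are optimal. In type $E_8$ the bound in \textup{(1)} cannot be lowered for any $k$. Neither list of types in \textup{(2)} can be enlarged, even if all $k_i=1$.
\end{enumerate}
If $\mu$ is anti-dominant, then in \textup{(1)} and \textup{(2)} the $\nu_i$ can be chosen anti-dominant and the embeddings $\lie g[t]$-linear.
\end{thm}
We prove this in Sections~\ref{transport}--\ref{sharp}. Throughout we fix a dominant $\Lambda$ and $w\in\widehat W$ with $w\Lambda=\mu+k\Lambda_0$. If $\mu$ is anti-dominant, we take $w$ to be the longest element of its coset $Ww$. This is possible because a $W$-orbit contains only one anti-dominant weight.

\subsection{}\label{transport} A \emph{singular vector of type} $\Lambda$ is a non-zero vector of weight $\equiv\Lambda$ which is killed by all $e_i$, $i\in\widehat I$. The following proposition reduces the theorem to finding such vectors in small Demazure modules, independently of $w$.
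\begin{prop}
Let $\Lambda^1,\dots,\Lambda^m$ be dominant of levels $k_1,\dots,k_m$, and suppose that $V_{u_1}(\Lambda^1)\otimes\cdots\otimes V_{u_m}(\Lambda^m)$ contains a singular vector of type $\Lambda$. Write $w*u_i=wu_i'$ with $u_i'\leq u_i$, and define $\nu_i$ by $wu_i'\Lambda^i\equiv\nu_i+k_i\Lambda_0$. Then $\D^k_\mu$ embeds into $\bigotimes_i\D^{k_i}_{\nu_i}$, and
\begin{equation}\label{dist}
\|\nu_i/k_i-\mu/k\|=\|u_i'p(\Lambda^i)-p(\Lambda)\|.
\end{equation}
If $\mu$ is anti-dominant, then so are the $\nu_i$, and the embedding is $\lie g[t]$-linear.
\end{prop}
\begin{proof}
Let $z$ be the singular vector. By complete reducibility it generates a copy of $V(\Lambda)$, up to a shift by $\delta$, inside $\bigotimes_i V(\Lambda^i)$. So $\U(\widehat{\lie b})\dot wz\cong\D^k_\mu$. By Lemma~\ref{dem}, the vector $\dot wz$ lies in the $\widehat{\lie b}$-module $\bigotimes_iV_{w*u_i}(\Lambda^i)$, which gives the embedding. Equation \eqref{dist} holds because $w$ is an isometry.

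If $\mu$ is anti-dominant, then $s_l*w=w$ for $l\in I$. Hence $s_l*(w*u_i)=w*u_i$, and $\nu_i$ is anti-dominant. The embedding is $\lie g[t]$-linear, being the restriction of a map of $[\widehat{\lie g},\widehat{\lie g}]$-modules.
\end{proof}

\subsection{}\label{layers} For $j\in\widehat I$ let $\lie l_j$ be generated by $\widehat{\lie h}$ and the $e_i,f_i$ with $i\neq j$. It is a finite-dimensional reductive Lie algebra. Its Weyl group $W_j$ is the stabilizer of $q_j$. Let $\sigma_j$ be the longest element of $W_j$, and put $\tau_j=\sigma_j*s_j*\sigma_j$.

For $M=V(\Lambda^1)\otimes\cdots\otimes V(\Lambda^m)$, let $F_j^bM$ be the sum of the weight spaces of weights $\sum_i\Lambda^i-\sum_l c_l\alpha_l$ with $c_j\leq b$. It is an $\lie l_j$-module. For dominant $\Lambda'$ we write $T_j(\Lambda')=F^0_jV(\Lambda')$. This is the irreducible $\lie l_j$-module of highest weight $\Lambda'$, and it is killed by $e_j$.
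\begin{lem}
We have $T_j(\Lambda')\subseteq V_{\sigma_j}(\Lambda')$ and $F^1_jV(\Lambda')\subseteq V_{\tau_j}(\Lambda')$. If $u'\leq\sigma_j$ then $u'\in W_j$, and if $u'\leq\tau_j$ then $u'\in W_j\cup W_js_jW_j$.
\end{lem}
\begin{proof}
Since $V(\Lambda')$ is spanned by monomials in the $f_i$ applied to $v_{\Lambda'}$, we have $T_j(\Lambda')=\U(\lie l_j)v_{\Lambda'}$ and $F_j^1V(\Lambda')=T_j(\Lambda')+\U(\lie l_j)f_jT_j(\Lambda')$. By Lemma~\ref{dem}, for any $u$ the module $V_{\sigma_j*u}(\Lambda')$ is $\lie l_j$-stable and contains $V_u(\Lambda')$, and $V_{s_j*\sigma_j}(\Lambda')$ is stable under $f_j$. The two inclusions follow. The last sentence holds because $\sigma_j$ and $\tau_j$ have reduced words containing $s_j$ zero times and at most once, respectively.
\end{proof}

\subsection{}\label{inv} We now construct singular vectors of fundamental type. Call the nodes $2$ and $3$ in type $E_8$ \emph{exceptional}. Let $j_0$ be the node given in the table below, and put $j_0=0$ in types $A$ and $C$.
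\begin{prop}
Let $j\in\widehat I$ be non-exceptional. There are nodes $i_1,\dots,i_{a_j}$ of comark $1$ and a singular vector $z_j$ of type $\Lambda_j$ in $V(\Lambda_{i_1})\otimes\cdots\otimes V(\Lambda_{i_{a_j}})$ which lies in $\bigotimes_sT_j(\Lambda_{i_s})$. Except for $j=1$ in type $E_8$, it also lies in $\bigotimes_sT_{j_0}(\Lambda_{i_s})$.
\end{prop}
\begin{proof}
If $a_j=1$, take $z_j=v_{\Lambda_j}$. Let $a_j\geq2$. It suffices to find a non-zero $[\lie l_j,\lie l_j]$-invariant weight vector in $\bigotimes_sT_j(\Lambda_{i_s})$. Indeed, such a vector is killed by all $e_i$. Its weight has level $a_j$ and vanishes on $h_i$ for $i\neq j$, so it is $\equiv\Lambda_j$.

The table lists, in the form $j:K$, a union $K$ of connected components of $\widehat I\setminus\{j\}$ for every non-exceptional $j$ with $a_j\geq2$.
$$\begin{array}{c|l|l|c}
 & \text{case (a)} & \text{case (b)} & j_0\\ \hline
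B_n & & j:\{0,\dots,j-1\}\ \ (2\leq j\leq n-1) & n\\
D_n & & j:\{0,\dots,j-1\}\ \ (2\leq j\leq n-2) & n\\
G_2 & 2:\{0\} & & 2\\
F_4 & 1:\{0\},\ \ 2:\{0,1\},\ \ 3:\{4\} & & 2\\
E_6 & 2:\{0\},\ \ 3:\{1\},\ \ 4:\{0,2\},\ \ 5:\{6\} & & 4\\
E_7 & 1:\{0\},\ \ 3:\{0,1\},\ \ 4:\{0,1,3\}, & 2:\widehat I\setminus\{2\} & 2\\
 & 5:\{6,7\},\ \ 6:\{7\} & & \\
E_8 & j:\{0\}\cup\{j+1,\dots,8\}\ \ (4\leq j\leq8) & 1:\widehat I\setminus\{1\} & 2
\end{array}$$

In case (a), $K$ has type $A_{a_j-1}$ and an end node $i$ of comark $1$. So $T_j(\Lambda_i)$ has dimension $a_j$, and its top exterior power is an invariant in $T_j(\Lambda_i)^{\otimes a_j}$.

In case (b) we have $a_j=2$, and it is enough that the dual of $T_j(\Lambda_0)$ is some $T_j(\Lambda_i)$ with $i\in K$ of comark $1$. For $B_n$ and $D_n$, the diagram $K$ has type $D_j$ (with $D_2=A_1\times A_1$ and $D_3=A_3$), and $T_j(\Lambda_0)$, $T_j(\Lambda_1)$ are the two half-spin modules. The dual of a half-spin module is again one of these two. For $E_7$, the diagram $K$ has type $A_7$ with end nodes $0$ and $7$, so $T_2(\Lambda_7)$ is dual to $T_2(\Lambda_0)$. For $E_8$, the diagram $K$ has type $D_8$, and $T_1(\Lambda_0)$ is the self-dual vector representation.

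In all cases the nodes $i_s$ lie in $K$, so $T_j(\Lambda_{i_s})$ is generated from its highest weight vector by the $f_l$ with $l\in K$. Except for $j=1$ in type $E_8$ we have $j_0\notin K$, and the last assertion follows.
\end{proof}

\subsection{}\label{e8} In this subsection $\lie g$ has type $E_8$. The only node of comark $1$ is $0$, and $a_1=2$, $a_2=3$, $a_3=4$. The diagram $\widehat I\setminus\{2\}$ is the chain $0,8,7,6,5,4,3,1$ of type $A_8$. Hence $T_2(\Lambda_0)$ and $T_2(\Lambda_1)$ are mutually dual of dimension $9$. The invariant in their tensor product, and the highest weight vector of $\bigwedge^2T_2(\Lambda_1)$, which has weight $2\Lambda_1-\alpha_1\equiv\Lambda_3$, are singular vectors
$$y_2\in T_2(\Lambda_0)\otimes T_2(\Lambda_1),\qquad y_3\in T_2(\Lambda_1)\otimes T_2(\Lambda_1)$$
of types $\Lambda_2$ and $\Lambda_3$.

The $D_8$-invariant $z_1$ has weight $2\Lambda_0-2(\alpha_0+\alpha_8+\alpha_7+\alpha_6+\alpha_5+\alpha_4)-\alpha_2-\alpha_3$. Thus $z_1\in F^1_2(V(\Lambda_0)^{\otimes2})$. Let $\iota:V(\Lambda_1)\hookrightarrow V(\Lambda_0)^{\otimes2}$ be the map, $\widehat{\lie g}$-linear up to a shift by $\delta$, which sends $v_{\Lambda_1}$ to $z_1$. Then
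\begin{equation}\label{iota}
\iota\big(T_2(\Lambda_1)\big)\subseteq F_2^1V(\Lambda_0)\otimes F_2^1V(\Lambda_0).
\end{equation}
We put $z_2=(1\otimes\iota)y_2$ and $z_3=(\iota\otimes\iota)y_3$. For $j=2,3$ this is a singular vector of type $\Lambda_j$, and it lies in $V_{\tau_2}(\Lambda_0)^{\otimes a_j}$ by Lemma~\ref{layers}.
\begin{lem}
Let $u'\leq\tau_2$. Then $u'\A$ is close to $\A$, and the point $x=u'q_0$ satisfies $\|x-q_2\|\leq4/3$ and $\|x-q_3\|\leq3/2$.
\end{lem}
\begin{proof}
We know that $u'\in W_2\cup W_2s_2W_2$. Since $W_2$ fixes $q_2$, we get $\|u'q_2-q_2\|\leq\|s_2q_2-q_2\|=\|\alpha_2/3\|=2/3$. So the alcoves are close by Lemma~\ref{alc}.

Choose $\epsilon_1,\dots,\epsilon_9\in P_{\mathbb R}$ with sum zero and $(\epsilon_a,\epsilon_b)=\delta_{ab}-1/9$, such that $-\theta,\alpha_8,\dots,\alpha_3,\alpha_1$ are $\epsilon_1-\epsilon_2,\dots,\epsilon_8-\epsilon_9$ in this order and $\alpha_2=\epsilon_7+\epsilon_8+\epsilon_9$. The roots are the $\epsilon_a-\epsilon_b$ and $\pm(\epsilon_a+\epsilon_b+\epsilon_c)$ with distinct indices. Therefore $\|\epsilon_a\|=1$ and $\|\epsilon_a+\epsilon_b\|=4/3$ for $a\neq b$. Pairing with the simple roots shows that
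$$q_0=q_2+\epsilon_1,\qquad q_3=q_2-\tfrac14(\epsilon_8+\epsilon_9).$$
The group $W_2$ fixes $q_2$ and permutes the vectors $\epsilon_a$. The reflection $s_2$ fixes $q_2+\epsilon_a$ for $a\leq6$ and sends it to $q_2+\epsilon_a-\alpha_2$ for $a\geq7$. Hence $x-q_2$ has the form $\epsilon_a$ or $-(\epsilon_a+\epsilon_b)$ with $a\neq b$, and $\|x-q_2\|\leq4/3$. It follows that $\|x-q_3\|\leq4/3+1/3=5/3$. As $x$ and $4q_3$ lie in $P$, this distance belongs to $\frac14\bz$, so it is at most $3/2$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}(1)}\label{one} Write $\Lambda\equiv\Lambda_{j_1}+\dots+\Lambda_{j_N}$. Then $z=z_{j_1}\otimes\cdots\otimes z_{j_N}$ is a singular vector of type $\Lambda$ in a tensor product of $k$ modules of level one. To each tensor factor $V(\Lambda_i)$ belonging to a block $z_j$ we attach
$$u=\begin{cases}1&\text{if }a_j=1,\\ \tau_2&\text{if $j$ is exceptional},\\ \sigma_j&\text{otherwise.}\end{cases}$$
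By Sections~\ref{layers}--\ref{e8}, $z$ lies in the tensor product of the corresponding modules $V_u(\Lambda_i)$. So Proposition~\ref{transport} provides an embedding, and it remains to bound $\|x-p(\Lambda)\|$ for $x=u'q_i$ with $u'\leq u$. We claim that
\begin{equation}\label{two}
\|x-q_j\|\leq2-\frac2{a_j},\qquad\text{and}\qquad\|x-y\|\leq2\ \text{ for all }y\in\A.
\end{equation}
If $a_j=1$, then $x=q_j$ and this is clear. If $j$ is exceptional, it follows from Lemmas~\ref{e8} and~\ref{alc}. Otherwise $u'\in W_j$, so the alcove $u'\A$ contains both $x$ and $q_j$. Thus $\|x-q_j\|\leq1\leq2-2/a_j$, and $\|x-y\|\leq\|x-q_j\|+\|q_j-y\|\leq2$. This proves \eqref{two}.

Since $\Lambda-\Lambda_j$ is dominant, we have $p(\Lambda)=\frac{a_j}kq_j+(1-\frac{a_j}k)y$ for some $y\in\A$. Therefore
$$\|x-p(\Lambda)\|\leq\frac{a_j}k\Big(2-\frac2{a_j}\Big)+2\Big(1-\frac{a_j}k\Big)=2-\frac2k.\eqno\qed$$

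\subsection{Proof of Theorem~\ref{main}(2)} In types $A$ and $C$ we can write $\Lambda$ as a sum of dominant weights of levels $k_1,\dots,k_m$. Proposition~\ref{transport}, applied to the product of the highest weight vectors with all $u_i=1$, gives the result with $\C'=\C=w\A$.

In the other types form $z$ as in Section~\ref{one}, except that in type $E_8$ we use $v_{\Lambda_1},y_2,y_3$ in place of $z_1,z_2,z_3$. Then $z$ is a singular vector of type $\Lambda$ in a tensor product of modules of level one and, in type $E_8$ only, copies of the level two module $V(\Lambda_1)$. It lies in the tensor product of the subspaces $T_{j_0}$ of these modules.

We distribute the tensor factors into $m$ groups of total levels $k_1,\dots,k_m$. First put copies of $V(\Lambda_1)$ of level two into the groups for as long as there is room. If all of them fit, fill up with the factors of level one. Otherwise each group has room for at most one more factor of level one. In that case apply $\iota$ to the remaining copies of $V(\Lambda_1)$, and then fill up. Let $M_i$ be the tensor product of the $i$-th group. Each group contains at most one factor produced by $\iota$. So by \eqref{iota} we obtain a singular vector of type $\Lambda$ in
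$$F^b_{j_0}M_1\otimes\cdots\otimes F^b_{j_0}M_m,\qquad\text{where $b=1$ in type $E_8$ and $b=0$ otherwise.}$$

Decompose each $M_i$ into irreducible modules. For a suitable choice of summands $V(\Lambda^i)\subseteq M_i$, the singular vector has a non-zero projection to $\bigotimes_iV(\Lambda^i)$. This projection is again singular of type $\Lambda$. Since $\Lambda^i$ is a weight of $M_i$, the projection onto $V(\Lambda^i)$ maps $F^b_{j_0}M_i$ into $F^b_{j_0}V(\Lambda^i)$. By Lemma~\ref{layers} we may now apply Proposition~\ref{transport} with the same element $u_i=u$ for all $i$, namely $u=\tau_2$ in type $E_8$ and $u=\sigma_{j_0}$ otherwise.

Write $w*u=wu'$. Then $\mu/k\in\C=w\A$, and all $\nu_i/k_i$ lie in $\C'=wu'\A$. In type $E_8$ these alcoves are close by Lemma~\ref{e8}. In the other types they share the vertex $wq_{j_0}$, and in particular they are close.\qed

\subsection{Proof of Theorem~\ref{main}(3)}\label{sharp} Let $\lie g$ be of type $E_8$, $k\geq2$ and $\mu=-\theta$; for $k=1$ there is nothing to prove. There are no minuscule weights, so $\|\nu\|\geq2$ for all non-zero $\nu\in P$. Since $\|\mu/k\|=2/k$, the inequality $\|\nu_i-\mu/k\|<2-2/k$ forces $\nu_i=0$. But $\D^1_0$ is the trivial module, and $\D^k_{-\theta}$ does not embed into a tensor power of it.

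For the remaining assertions take $\mu$ regular dominant, $k>\mu(h_\theta)$ and all $k_i=1$. Then $\mu/k$ is an interior point of $\A$, so $\C=\A$.

Suppose that $\C'=\A$. Each $\nu_i$ is then $0$ or a weight $\varpi_l$ with $a_l=1$, and $\D^1_{\nu_i}$ is one-dimensional. An embedding forces $\mu=\sum_i\nu_i$. As $\mu$ is regular, all comarks are $1$, and $\lie g$ is of type $A$ or $C$.

Finally let $\lie g$ be of type $E_8$ and $\mu=60\sum_{l\in I}\varpi_l+\sum_{l\in I}\alpha_l$. Suppose that $\C'$ meets $\A$. The two alcoves share a vertex $q_j$, so $\C'=u\A$ with $u\in W_j$. Since $\A\cap P=\{0\}$, every factor equals $V_u(\Lambda_0)$, which is contained in $T_j(\Lambda_0)$. If $j=0$, this module is trivial. If $j\neq0$, its $\lie h$-weights are integer combinations of $\theta$ and the $\alpha_l$ with $l\in I\setminus\{j\}$. Their $\alpha_j$-coefficients are then divisible by $a_j\in\{2,\dots,6\}$, while that of $\mu$ is congruent to $1$ modulo $60$. In both cases $\mu$ is not a weight of the tensor product, so there is no embedding.\qed

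\subsection{} We close with the crystal version. Let $B(\Lambda')$ be the crystal of $V(\Lambda')$ and $B_u(\Lambda')$ the Demazure crystal. By \cite[Proposition 3.2.3]{Ka93}, $B_1(\Lambda')$ consists of the highest weight element, and
\begin{equation}\label{cry}
B_{s_l*u}(\Lambda')=\bigcup_{N\geq0}\tilde f_l^{\,N}B_u(\Lambda')\setminus\{0\}.
\end{equation}
\begin{cor}
Let $\nu_1,\dots,\nu_k$ be the weights constructed in Section~\ref{one}. The Demazure crystal of $\D^k_\mu$ embeds into the tensor product of the Demazure crystals of $\D^1_{\nu_1},\dots,\D^1_{\nu_k}$ by a map which commutes with all $\tilde e_l$ and preserves weights modulo $\delta$.
\end{cor}
\begin{proof}
The inclusions in Lemma~\ref{layers} hold for crystals, by \eqref{cry} and the same argument. The vectors $z_j$ for non-exceptional $j$, as well as $y_2$ and $y_3$, were highest weight vectors in tensor products of finite-dimensional modules for a Levi subalgebra. The corresponding tensor products of crystals therefore contain highest weight elements of the same weights. The one for $z_1$ in type $E_8$ gives the crystal analogue of $\iota$ and of \eqref{iota}.

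As in Section~\ref{one} we obtain a highest weight element $b$ of weight $\equiv\Lambda$ in a product $\bigotimes_iB_{u_i}(\Lambda^i)$, with the same elements $u_i$ and level one weights $\Lambda^i$ as there. Its connected component in $\bigotimes_i B(\Lambda^i)$ is $B(\Lambda)$, up to a shift by $\delta$. We get $B_w(\Lambda)$ from $b$ by applying powers of the $\tilde f_l$ along a reduced word for $w$. A power of $\tilde f_l$ acts on a tensor by powers of $\tilde f_l$ on the factors. So by \eqref{cry} the result lies in $\bigotimes_iB_{w*u_i}(\Lambda^i)$.
\end{proof}

\begin{example}
Let $\lie g$ be not of type $A$ or $C$, and let $\mu=-\theta$, $k=2$. Then $\theta=\varpi_j$ with $a_j=2$, so there is no canonical embedding into two level one factors. Here $\D^2_{-\theta}=\lie g$, with $\lie g\otimes t\bc[t]$ acting by zero. Also $\D^1_{-\theta}=\lie g\oplus\bc\mathbf 1$, where $y\otimes t$ sends $x\in\lie g$ to $(y,x)\mathbf 1$. The construction above gives
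$$\D^2_{-\theta}\hookrightarrow\D^1_{-\theta}\otimes\D^1_{-\theta},\qquad x\mapsto x\otimes\mathbf 1-\mathbf 1\otimes x,$$
and $\|-\theta-\mu/2\|=1$ is exactly the bound of Theorem~\ref{main}(1).
\end{example}

\end{document}
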